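# Determinising history-deterministic Büchi automata costs asymptotically n²/4 states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that determinising an $n$-state history-deterministic Büchi automaton takes $(1/4+o(1))\,n^2$ states in the worst case. The lower bound holds over a two-letter alphabet, even if the deterministic automaton may use an arbitrary Muller condition. The only previously known separation was 65 states against 66. We also give a 10-state history-deterministic Büchi automaton whose smallest deterministic Büchi equivalent has 11 states. No proof uses a computer.

## 1. Previous work and results

An automaton is *history-deterministic* (HD), or *good-for-games*, if its nondeterminism can be resolved using only the input read so far [HP06]. Let $\mathrm{det}(n)$ be the least $N$ such that every HD Büchi automaton with at most $n$ states has an equivalent deterministic Büchi automaton with at most $N$ states.

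Kuperberg and Skrzypczak [KS15] proved that $\mathrm{det}(n)\le n^2$. Polynomial-time constructions of quadratic size were given by Acharya, Jurdziński and Prakash [AJP24] and by Abu Radi, Kupferman and Leshkowitz [AKL24].

Whether any blow-up is necessary was settled only recently. Casares, Prakash and Thejaswini [CPT26] constructed a 65-state HD Büchi automaton for which every equivalent deterministic Büchi automaton has at least 66 states. Their proof uses a SAT solver. They conjectured a gap of $65n$ against $66n$, asked for a simpler example, and asked whether the gap can be quadratic. We know of no stronger lower bound in the literature.

We answer both questions and determine the leading constant.

**Theorem 1.**
$$\frac{n^2}{4}-O(n^{3/2})\ \le\ \mathrm{det}(n)\ \le\ \frac{(n+1)^2}{4}.$$

The lower bound is our main contribution. We prove it in the following stronger form.

**Theorem 2.** For every positive multiple $s$ of $6$, there is an HD Büchi automaton over a two-letter alphabet, with state-based acceptance and at most $2s^2+14s+433$ states, such that every equivalent deterministic Muller automaton has at least $s^4-1$ states.

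To deduce the lower bound of Theorem 1, take the largest multiple $s$ of $6$ with $2s^2+14s+433\le n$. Then $s=\sqrt{n/2}-O(1)$, so $s^4-1=n^2/4-O(n^{3/2})$.

For a simpler family we find the deterministic size exactly.

**Theorem 3.** For coprime $n_0,n_1\ge2$, there is an HD Büchi automaton with $2(n_0+n_1)$ states whose smallest equivalent deterministic Büchi automaton has exactly $n_0n_1+n_0+n_1$ states. For $(n_0,n_1)=(2,3)$, this gives 10 states against 11.

Section 3 proves Theorem 3, Section 4 proves Theorem 2, and Section 5 proves the upper bound. These three sections are logically independent.

As in the examples of [BKKS13] and [CPT26], our automata have a nondeterministic part that recovers information needed by a deterministic part. The new feature is that a deterministic automaton is forced to run the counters of both parts at once. Pumping against coprime counters is classical for unary automata; see [Chr86]. The upper bound follows the method of [KS15, AJP24] with a more economical state space.

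## 2. Conventions

Automata have one initial state and are *complete*: every state has a transition on every letter. Completing an automaton costs at most one state, so this convention does not affect the asymptotics.

Unless stated otherwise, a Büchi automaton has a set of *accepting transitions*, and a run is accepting if it takes them infinitely often. We write $L(p)$ for the language accepted from state $p$.

Suppose the accepting transitions have $t$ distinct targets. We can then pass to state-based acceptance by adding an accepting copy of each target and redirecting the accepting transitions to the copies. This adds $t$ states and preserves the language, determinism and history-determinism.

A *resolver from $p$* builds a run from $p$ letter by letter, choosing each transition from the input up to and including the current letter. It is *winning* if its run is accepting on every word of $L(p)$. An automaton is HD if its initial state has a winning resolver.

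A *deterministic Muller automaton* is a deterministic automaton in which acceptance depends only on the set of transitions taken infinitely often. This includes Büchi, generalised Büchi, parity, Rabin and Streett conditions, on states or on transitions.

An *$a$-cycle* of a deterministic automaton is a simple cycle of transitions on the letter $a$. Distinct $a$-cycles are disjoint.

## 3. A ten-state example and a first quadratic gap

Fix coprime $n_0,n_1\ge2$.

### The language

The alphabet consists of a letter $a$, a *flip* $f$, and the *queries* $(i,g)$, where $i\in\{0,1\}$ and $g:\mathbb Z_{n_i}\to\{0,1\}$.

Split a word into *blocks* $a^tc$ with $t\ge0$ and $c\ne a$, possibly followed by a tail $a^\omega$. The blocks update a *register* $v\in\{0,1\}$, which is initially $0$.

- The block $a^tf$ replaces $v$ by $1-v$.
- The block $a^t(i,g)$ is a *hit* if $i\neq v$. Whether or not it is a hit, it replaces $v$ by $g(t\bmod n_i)$.

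Let $L$ be the set of words with infinitely many hits.

### The HD automaton

The automaton $B$ has *informed* states $[v,x]$ and *uninformed* states $\langle v,x\rangle$, for $v\in\{0,1\}$ and $x\in\mathbb Z_{n_v}$. This makes $2(n_0+n_1)$ states. The initial state is $[0,0]$. The transitions are as follows.

- The letter $a$ increments $x$.
- The flip sends $[v,x]$ to $[1-v,0]$, and $\langle v,x\rangle$ to $\langle1-v,0\rangle$.
- A query $(v,g)$ sends both $[v,x]$ and $\langle v,x\rangle$ to $[g(x),0]$.
- A query $(1-v,g)$ sends both $[v,x]$ and $\langle v,x\rangle$ nondeterministically to $\langle0,0\rangle$ or $\langle1,0\rangle$.

The accepting transitions are those of the last kind whose source is informed.

On every run, $x$ counts the letters $a$ of the current block modulo $n_v$. By induction, the first coordinate of an informed state is always the true register. So a run takes an accepting transition exactly when it reads a hit while informed. In particular, $L(B)\subseteq L$.

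Consider the resolver that always chooses $\langle1-v,0\rangle$, where $v$ is the true register after the current block. While its run is uninformed, the first coordinate is the opposite of the register, since flips preserve this property. The run therefore becomes informed at the next hit. It then stays informed until the following hit, where it takes an accepting transition. Hence $B$ recognises $L$ and is HD.

To obtain a deterministic automaton, replace the uninformed states by a single counter modulo $n_0n_1$. Accepting transitions enter this counter at $0$, flips reset it, and every query leads from it to the correct informed state. This automaton recognises $L$ and has $n_0n_1+n_0+n_1$ states.

### The lower bound

Let $D$ be a deterministic Büchi automaton for $L$ with $N$ states, all reachable. Every finite word extends to a word of $L$, so allowing $D$ to be incomplete would make no difference.

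**Lemma 4.** There is a state $q^*$ such that every $a$-cycle reachable from $q^*$ by a word in $\{a,f\}^*$ has length divisible by $n_0n_1$.

*Proof.* Suppose not. Then from each state $q$, some $u\in\{a,f\}^*$ leads onto an $a$-cycle of length $\ell$, where $n_i\nmid\ell$ for some $i$. Let $t$ be the number of trailing letters $a$ in $u$. Choose $g:\mathbb Z_{n_i}\to\{0,1\}$ with $g(t+\ell)=0$ and $g(t+2\ell)=1$, and put
$$w(0)=ua^{\ell}(i,g),\qquad w(1)=ua^{2\ell}(i,g).$$
These two words lead from $q$ to the same state and use the same set of transitions.

When read from a block boundary, $w(b)$ leaves the value $b$ in the register. There is also a bit $e$, independent of $b$, such that $w(b)$ contains a hit exactly when the incoming register is $e$.

Iterating from the initial state gives a sequence of triples $(w_k(0),w_k(1),e_k)$ for $k\ge1$. The word $w_1(e_2)w_2(e_3)\cdots$ has infinitely many hits, while $w_1(1-e_2)w_2(1-e_3)\cdots$ has at most one. The two runs take the same transitions infinitely often, a contradiction. ∎

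**Lemma 5.** There are distinct $a$-cycles $C_0,C_1$ such that $n_v$ divides $|C_v|$ for $v=0,1$. Moreover, from each $C_v$ some other $a$-cycle is reachable by a word in $\{a,f\}^*$.

*Proof.* Call a finite word *quiet from* an informed state $y$ if $B$ can read it from $y$ without an accepting transition. The run is then unique and stays informed. Say that a state $q$ of $D$ *covers* $y$ if $D$, started in $q$, takes no accepting transition on any word that is quiet from $y$. The definition gives:

> (∗) If $q$ covers $y$ and $u$ is quiet from $y$, then the $u$-successor of $q$ covers the $u$-successor of $y$.

Say that $q$ has *type* $v$ if it covers some $[v,x]$. A state may have no type, one type or both.

Some state has a type. Otherwise, starting from the initial states of $B$ and $D$, we could repeatedly append a quiet word on which $D$ takes an accepting transition. This would give an accepted word with no hits.

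We claim that from some typed state, no state with both types is reachable by non-accepting transitions. Suppose otherwise, and read a word leading to a typed state. Continue along non-accepting transitions to a state with both types. Then append a query $(i,g)$ with $i$ different from the current register, which creates a hit. This query is quiet from every $[i,x]$. So $D$ takes a non-accepting transition and, by (∗), reaches a typed state again. Repeating this gives a rejected word with infinitely many hits. The claim follows.

Let $q$ be a state as in the claim, of type $v$. All words in $\{a,f\}^*$ are quiet from all informed states. The words $a^N$, $a^Nfa^N$ and $a^Nfa^Nfa^N$ lead from $q$ onto $a$-cycles $C$, $C'$ and $C''$. By (∗), all states of these cycles have types $v$, $1-v$ and $v$ respectively. By the choice of $q$, none of them has both types. Hence $C\ne C'$ and $C'\ne C''$.

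If $n_v\nmid|C|$, then a state of $C$ covers two distinct states $[v,x]$ and $[v,x+|C|]$. A query $(v,g)$ with $g(x)\ne g(x+|C|)$ then leads by a non-accepting transition to a state with both types. This contradicts the choice of $q$. So $n_v$ divides $|C|$, and likewise $n_{1-v}$ divides $|C'|$. Take $C_v=C$ and $C_{1-v}=C'$. ∎

*Proof of Theorem 3.* If two distinct $a$-cycles are reachable from $q^*$ over $\{a,f\}$, then $N\ge2n_0n_1\ge n_0n_1+n_0+n_1$. Otherwise there is exactly one such cycle $C^*$. By the last sentence of Lemma 5, it differs from $C_0$ and $C_1$. Thus
$$N\ge|C^*|+|C_0|+|C_1|\ge n_0n_1+n_0+n_1.\qquad∎$$

## 4. The sharp lower bound

With $n_1=n_0+1$, Theorem 3 gives a lower bound of about $n^2/16$. It loses a factor of four because each counter appears in both parts of $B$. We now arrange that only small counters appear in both parts.

### Counters and digits

Let $s$ be a positive multiple of $6$. Put $I=\{0,1,2\}$ and $J=\{3,4,5,6\}$, and define
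$$(m_0,m_1,m_2)=(s^2+1,\ s-1,\ s+1),$$
$$(m_3,m_4,m_5,m_6)=(s-1,\ s+1,\ 2s-1,\ 2s+1).$$
Every $m_i$ is coprime to $6$. A common divisor of two entries in the same row divides $2$ or $3$, so the entries of each row are pairwise coprime. Their products are
$$\prod_{i\in I}m_i=s^4-1,\qquad\prod_{i\in J}m_i=(s^2-1)(4s^2-1)\ge s^4-1.\tag{1}$$

Define the *digit*
$$d_i(t)=\left\lfloor\frac{4\,(t\bmod m_i)}{m_i}\right\rfloor\in\{0,1,2,3\}.$$

**Lemma 6.** If $m_i\nmid\ell$, then for every $t$ the digits $d_i(t+r\ell)$, for $r\ge0$, take all four values.

*Proof.* Let $g=\gcd(\ell,m_i)$. The integer $m_i/g$ exceeds $1$ and is coprime to $6$, so $g\le m_i/5$. The residues $(t+r\ell)\bmod m_i$ are exactly the integers in $[0,m_i)$ that are congruent to $t$ modulo $g$. Each interval $[dm_i/4,(d+1)m_i/4)$ has length greater than $g$, so it contains one of them. ∎

### The language

We first use the alphabet $\{a,c_0,\dots,c_6\}$. A word is *well formed* if it is an infinite sequence of blocks
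$$a^{t_1}c_{i_1}\ a^{t_2}c_{i_2}\ a^{t_3}c_{i_3}\cdots$$
with $i_k\in I$ for odd $k$ and $i_k\in J$ for even $k$.

Again there is a register $v$, initially $0$. It lies in $I$ before odd-numbered blocks and in $J$ before even-numbered blocks. A block $a^tc_i$ has digit $d=d_i(t)$ and acts as follows.

| Index $i$ | New register | The block is a hit |
|---|---|---|
| $i=0$ | $3+d$ if $v=0$; otherwise $3$ | never |
| $i\in\{1,2\}$ | $3+d$ | iff $v\ne i$ |
| $i\in J$ | $d$ if $v=i$ and $d\le2$; otherwise $0$ | iff $v=i$ and $d=3$ |

Let $L_s$ be the set of well-formed words with infinitely many hits.

**Lemma 7.** $L_s$ is recognised by an HD Büchi automaton $A_s$ with $2s^2+14s+1$ states.

*Proof.* The states are:

- informed states $[v,x]$, for $v\in I\cup J$ and $x\in\mathbb Z_{m_v}$;
- uninformed states $\langle *,x\rangle$, for $x\in\mathbb Z_{m_1m_2}$;
- uninformed states $\langle j,x\rangle$, for $j\in J$ and $x\in\mathbb Z_{m_j}$;
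- a rejecting sink.

Their number is $(s^2+8s+1)+(s^2-1)+6s+1=2s^2+14s+1$.

The initial state is $[0,0]$. The letter $a$ increments $x$, and these transitions are non-accepting. The other transitions are listed below, and all unlisted cases lead to the sink. Note that $x\in\mathbb Z_{m_1m_2}$ determines both $d_1(x)$ and $d_2(x)$.

| Source | Case for the letter $c_i$ | Target | Accepting |
|---|---|---|---|
| $[v,x]$, $v\in I$ | $i=v$ | $[3+d_v(x),0]$ | no |
| | $i=0\ne v$ | $[3,0]$ | no |
| | $i\in\{1,2\}$, $i\ne v$ | any $\langle j,0\rangle$, $j\in J$ | **yes** |
| $[v,x]$, $v\in J$ | $i=v$, $d_v(x)\le2$ | $[d_v(x),0]$ | no |
| | $i=v$, $d_v(x)=3$ | $[0,0]$ | **yes** |
| | $i\in J$, $i\ne v$ | $[0,0]$ | no |
| $\langle *,x\rangle$ | $i\in\{1,2\}$ | $[3+d_i(x),0]$ | no |
| | $i=0$ | any $\langle j,0\rangle$, $j\in J$ | no |
| $\langle j,x\rangle$, $j\in J$ | $i=j$, $d_j(x)=3$ | $[0,0]$ | no |
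| | all other cases with $i\in J$ | $\langle *,0\rangle$ | no |

*Every accepted word is in $L_s$.* An accepting run avoids the sink and reads infinitely many letters $c_i$, so its input is well formed.

We check that the first coordinate of an informed state is always the true register. This holds initially, and transitions between informed states follow the register update. An uninformed state leads to an informed one in only two cases:

- $i\in\{1,2\}$, where the new register is $3+d$ regardless of its old value;
- $i\in J$ and $d=3$, where the new register is $0$ regardless of its old value.

In both cases the target is correct. Comparing the two tables now shows that accepting transitions occur only at hits. Thus $L(A_s)\subseteq L_s$.

*A winning resolver.* The only choice is that of $j\in J$ at the end of an odd-numbered block. Choose $j$ to be the true new register, which is determined by the input read so far.

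Consider the resulting run on a word of $L_s$. Suppose that it is uninformed at the start of a block that is a hit.

- If the block is odd-numbered, the run starts it in $\langle *,0\rangle$, and the block has index $1$ or $2$.
- If the block is even-numbered, the run starts it in $\langle v,0\rangle$, where $v$ is the true register. The block has index $v$ and digit $3$.

In both cases the run is informed at the end of the block. An informed run stays informed until the next hit, where it takes an accepting transition. So at least one of any two consecutive hits produces an accepting transition. The resolver therefore accepts every word of $L_s$. ∎

**Lemma 8.** Every deterministic Muller automaton for $L_s$ has at least $s^4-1$ states.

*Proof.* Suppose that $D$ recognises $L_s$ and has $N<s^4-1$ states. From a state $q$, the $a$-transitions form a path leading into a cycle, with at most $N$ transitions in total. Let $\ell(q)\le N$ be the length of this cycle. All the words $a^{N+r\ell(q)}$, for $r\ge0$, lead from $q$ to the same state and use the same set of transitions.

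We define states $q_k$ and indices $i_k$ inductively, starting from the initial state $q_1$. Given $q_k$, choose $i_k$ such that
$$m_{i_k}\nmid\ell(q_k),$$
with $i_k\in I$ if $k$ is odd and $i_k\in J$ if $k$ is even. This is possible by (1) and pairwise coprimality. Let $q_{k+1}$ be the state reached from $q_k$ on $a^Nc_{i_k}$.

Consider all words of the form
$$a^{N+r_1\ell(q_1)}c_{i_1}\ a^{N+r_2\ell(q_2)}c_{i_2}\cdots\qquad(r_1,r_2,\ldots\ge0).\tag{2}$$
They are well formed. On each of them, $D$ starts block $k$ in $q_k$, and the set of transitions it uses in that block does not depend on $r_1,r_2,\dots$. So $D$ accepts either all of these words or none.

By Lemma 6, we can choose the $r_k$ to give each block any digit we like. Define two words $w^-$ and $w^+$ of the form (2) by prescribing the digit of block $k$:

| | $k$ odd | $k$ even |
|---|---|---|
| $w^-$ | $i_{k+1}-3$ | $i_{k+1}$ |
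| $w^+$ | $i_{k+1}-3$ | $3$ |

Observe that an odd-numbered block with index $i$ and digit $d$ sets the register to $3+d$ whenever the incoming register is $0$ or $i$.

In $w^-$, induction shows that the register before block $k$ equals $i_k$ for every $k\ge2$. The even-numbered blocks have digit at most $2$. So no block after the first is a hit, and $w^-\notin L_s$.

In $w^+$, induction shows that the register before block $k$ is $0$ for odd $k$ and $i_k$ for even $k$. So every even-numbered block is a hit, and $w^+\in L_s$.

Since $D$ treats $w^-$ and $w^+$ alike, this is a contradiction. ∎

### Two letters

*Proof of Theorem 2.* Add to $A_s$ a dummy letter $c_7$ that always leads to the sink. Enumerate $\{a,b\}^3$ as $\beta_0,\dots,\beta_7$, and put $h(a)=a$ and $h(c_i)=b\beta_i$. Every word of $\{a,b\}^\omega$ equals $h(w)$ for exactly one $w$.

Define the *profile* of a state of $A_s$ to be the set of triples (letter, target, acceptance status) of its transitions on $c_0,\dots,c_7$. By the transition table, the counter $\langle *,\cdot\rangle$ contributes at most $16$ profiles, and each of the other eleven counters contributes at most $4$. Counting the sink, there are at most $61$ profiles.

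Keep the states and the $a$-transitions of $A_s$. Add a state $(\pi,z)$ for each profile $\pi$ and each word $z\in\{a,b\}^*$ of length at most $2$. This adds at most $61\cdot7=427$ states.

On $b$, an old state with profile $\pi$ moves to $(\pi,\varepsilon)$. The next two letters are appended to $z$. These transitions are non-accepting. The third letter completes some $\beta_i$, and the automaton moves to any target that $\pi$ lists for $c_i$, with the listed acceptance status.

Runs on $h(w)$ correspond to runs of $A_s$ on $w$, and this correspondence preserves acceptance. Choices are made only once a whole code word is known, so the resolver carries over. The new automaton is therefore HD and recognises $h(L_s)$.

Its accepting transitions have five targets, namely $[0,0]$ and the four states $\langle j,0\rangle$ with $j\in J$. Passing to state-based acceptance gives at most $2s^2+14s+433$ states.

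Finally, the proof of Lemma 8 applies to $h(L_s)$ with each $c_i$ replaced by the word $h(c_i)$. It never uses that $c_i$ is a single letter. ∎

## 5. The upper bound

Let $A$ be an HD Büchi automaton with $n$ states and language $L$. Steps 1 and 2 below adapt the rank and simulation arguments of [KS15, AJP24]. The saving over $n^2$ comes in Step 3.

We use one external result: in a game on a finite graph with an $\omega$-regular winning condition, the winner has a finite-memory winning strategy [BL69]. Apply it to the game in which one player picks letters and the other picks transitions. It shows that a state with a winning resolver has a finite-memory winning resolver.

### Step 1: normalisation

Call an automaton *tidy* if

1. $L(p')=c^{-1}L(p)$ for every transition $p\xrightarrow{c}p'$, and
2. every state has a winning resolver.

Restrict $A$ to the states and transitions that a fixed winning resolver uses on finite words. The result is complete. If the resolver reaches $p$ on $u$, then $L(p)\subseteq u^{-1}L$, and its continuation accepts all of $u^{-1}L$ from $p$. So the restricted automaton is tidy and recognises $L$.

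We may therefore assume that $A$ has the fewest non-accepting transitions among all tidy automata for $L$ with at most $n$ states. Write $p\sim q$ if $L(p)=L(q)$.

Let $p\sim q$, and let $\rho$ be any resolver from $p$. Consider the finite words on which $\rho$ takes no accepting transition. Let $\mathrm{cost}(\rho,q)$ be the supremum of the number of accepting transitions in a run from $q$ on such a word. Put
$$r(p,q)=\min_\rho\mathrm{cost}(\rho,q),\qquad\mu(p)=\min_{q\sim p}r(p,q).$$

These numbers are finite. Indeed, take a finite-memory winning resolver $\rho$ from $p$, with $M$ configurations (pairs of a memory value and a state). Suppose that a run counted in $\mathrm{cost}(\rho,q)$ has more than $Mn$ accepting transitions. Then two of them end in the same state, at moments when $\rho$ is in the same configuration. Repeating the segment between these moments gives a word of $L(q)=L(p)$ that $\rho$ rejects, which is impossible.

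Taking the first move of a resolver that attains $r(p,q)$ gives the following property.

> **(R)** For all $p\sim q$ and every letter $c$, there is a transition $p\xrightarrow{c}p'$ that either is accepting or satisfies $r(p',q')\le r(p,q)$ for every transition $q\xrightarrow{c}q'$, with strict inequality when $q\xrightarrow{c}q'$ is accepting.

**Lemma 9.** The function $\mu$ is constant along non-accepting transitions.

*Proof.* Form $A'$ from $A$ by deleting the non-accepting transitions that increase $\mu$ and declaring accepting those that decrease $\mu$. An accepting run of $A'$ is accepting in $A$. Otherwise, $\mu$ would eventually never increase along the run, yet decrease infinitely often.

We describe a resolver for $A'$ from an arbitrary state. It works in phases. At the start of a phase, in state $p$, it picks $q\sim p$ with $r(p,q)=\mu(p)$. It then simulates an auxiliary run from $q$ that follows a winning resolver of $A$.

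On each letter, it takes the transition $p\to p'$ given by (R) for the current pair $(p,q)$. If this transition is accepting in $A$ or decreases $\mu$, then it is accepting in $A'$, and a new phase starts. Otherwise, writing $q\to q'$ for the auxiliary transition, we have
$$\mu(p)\le\mu(p')\le r(p',q')\le r(p,q)=\mu(p).\tag{3}$$
So the transition was not deleted, the equality $r(p',q')=\mu(p')$ is maintained, and the auxiliary transition is non-accepting. In particular the resolver is never stuck, so $A'$ is complete.

Suppose that $A$ accepts the input from the starting state. By tidiness, at the start of each phase the remaining input lies in $L(q)$. If the phase lasted forever, the auxiliary run would be accepting, whereas we have just seen that it takes no accepting transition. So every phase ends, and the resolver accepts in $A'$.

Thus $A'$ is tidy, and each state has the same language as in $A$. By minimality, $A'=A$. ∎

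### Step 2: domination

Let $\succeq$, read *dominates*, be the largest relation contained in $\sim$ with the following property.

> **(D)** If $p\succeq q$ and $p$ has no accepting $c$-transition, then $q$ has none either, and $p$ has a $c$-successor $p'$ such that $p'\succeq q'$ for every $c$-successor $q'$ of $q$.

Relations with this property are closed under union and composition. So $\succeq$ exists and is transitive.

By (R), Lemma 9 and the computation (3), the relation $\{(p,q):p\sim q,\ r(p,q)=\mu(p)\}$ has property (D). Hence every state dominates some state. Following such a chain until it repeats shows that every state $p$ dominates a state $\kappa(p)$ in
$$K=\{q:q\succeq q\}.$$
For $p\in K$, we choose $\kappa(p)=p$.

If $q\in K$ has no accepting $c$-transition, then (D) provides a $c$-successor $\delta(q,c)$ that dominates all $c$-successors of $q$. It dominates itself, so it lies in $K$. If $q$ has an accepting $c$-transition, we leave $\delta(q,c)$ undefined.

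**Lemma 10.** If $\delta$, started at $q\in K$, is defined along the whole infinite word $w$, then $w\notin L(q)$.

*Proof.* Let $(q_i)$ be the run following $\delta$, and let $(z_i)$ be any run from $q$ on $w$. We show by induction that $q_i\succeq z_i$. This holds initially because $q\in K$.

Assume $q_i\succeq z_i$. The state $q_i$ has no accepting transition on the next letter. By (D), neither has $z_i$, and some successor $q'$ of $q_i$ on that letter dominates $z_{i+1}$. Then $q_{i+1}\succeq q'\succeq z_{i+1}$.

This also shows that the run $(z_i)$ takes no accepting transition. ∎

### Step 3: the deterministic automaton

The state set is
$$\{(q,q):q\in K\}\ \cup\ \{(p,q):p\notin K,\ q\in K,\ p\succeq q\}.$$
The initial state is $(p_0,\kappa(p_0))$, where $p_0$ is the initial state of $A$. From $(p,q)$, on a letter $c$, apply the first rule that fits, with all choices fixed in advance.

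1. If $p$ has an accepting $c$-transition to some $p'$, move to $(p',\kappa(p'))$.
2. If $p\in K$, move to $(\delta(p,c),\delta(p,c))$.
3. Take $p'$ as in (D). Move to $(p',p')$ if $p'\in K$, and to $(p',\delta(q,c))$ otherwise.

By (D), these moves are defined and stay in the state set. Exactly the transitions given by rule 1 are accepting.

The first components form a run of $A$ with accepting transitions at the same positions. So every accepted word is in $L$.

Conversely, suppose that a word is rejected, so that rule 1 is eventually never used. From then on, once the first component enters $K$, it stays there. Hence from some state $(p,q)$ onwards the second component follows $\delta$ forever. By Lemma 10, the remaining suffix is not in $L(q)=L(p)$. By tidiness, the word is not in $L$.

With $k=|K|$, the number of states is at most
$$k+(n-k)k=k(n+1-k)\le\frac{(n+1)^2}{4}.$$
This completes the proof of Theorem 1. ∎

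The accepting transitions of this automaton have at most $n$ targets, so state-based acceptance costs at most $n$ further states. Together with Theorem 2, this shows that the worst-case cost is $(1/4+o(1))\,n^2$ for both state-based and transition-based Büchi automata.
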